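\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cW}{\mathcal{W}}

\title{A short proof that the elliptic deficit converges to the parabolic deficit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colding and Minicozzi attached two deficit functions to a positive solution of the heat equation: a parabolic one, and an elliptic one that lives on a space with $N$ extra dimensions. They proved that the elliptic deficit and its equation converge to their parabolic counterparts as $N\to\infty$. We give a short proof. The Laplacian on the larger space is conjugate to the heat operator up to sign and an explicit term of order $1/N$, and we apply this to the deficit itself. The two equations can then be compared without computing either one. We also shorten their elliptic route to the log Sobolev inequality, replacing estimates for intersections of spheres by the mean value property.
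\end{abstract}

\maketitle

\section{Introduction}

Many sharp inequalities come from a quantity that is monotone along the heat flow. The model case is the log Sobolev inequality, \cite{Gr}, which can be read off from the evolution of entropy and Fisher information, \cite{St}. Perelman's $\cW$ functional, \cite{P}, combines these two into one monotone quantity; see \cite{Ni} for the linear heat equation. Harmonic functions have monotonicity formulas of their own, found by Colding in \cite{C}.

One can pass from elliptic formulas to parabolic ones by adding dimensions. The idea is traced to Poincar\'e, \cite{Po}, who obtained the gaussian by projecting large spheres, and Perelman used it to explain his reduced volume; see also \cite{T,D}. In this way Bustamante and Reiris, \cite{BR}, recovered the monotonicity of $\cW$ from \cite{C}. Colding and Minicozzi, \cite{CM}, then showed that the link holds pointwise, before any integration. This note gives a short proof of their theorem.

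\subsection{The two deficits}

Let $M^n$ be a Riemannian manifold and set $\Box=\partial_t-\Delta_x$. Suppose that $u>0$ solves $\Box\,u=0$ on an open subset of $M\times(0,\infty)$. The function $f$ and the \emph{parabolic deficit} $D_0$ are given by
\begin{align}
 u=t^{-\frac n2}\,\e^{-f}\,,\qquad D_0=t\,|\nabla_xf|^2+2\,t\,f_t+f\,.
\end{align}
Take $N\geq3$, put $m=n+N$, and let $r=|y|$ for $y\in\RR^N\setminus\{0\}$. We always regard a function of $(x,t)$ as a function of $(x,y)$ through
\begin{align}
 t=\frac{r^2}{2N}\,.
\end{align}
Without subscripts, $\nabla$, $\Delta$, $\Hess$, $\Ric$ and the metric $g$ refer to $M\times\RR^N$. Define $v$, $b$, the \emph{elliptic deficit} $d_0$, and the trace-free hessian $B$ by
\begin{align}
 v&=r^{2-m}\,\e^{-f}\,, & b&=v^{\frac1{2-m}}\,,\\
 d_0&=2m\,\big(|\nabla b|^2-1\big)\,, & B&=\Hess_{b^2}-\frac{\Delta b^2}{m}\,g\,.
\end{align}

The main theorem of \cite{CM} is the case $M=\RR^n$ of the following, where the Ricci term vanishes.

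\begin{Thm}\label{t:main}
Let $0<\tau_1\leq\tau_2$. At every point with $t=\frac{|y|^2}{2N}\in[\tau_1,\tau_2]$,
\begin{align}
 \frac{\Delta(d_0\,v)}{v}-\frac{m}{b^2}\,\Big(|B|^2+\Ric(\nabla b^2,\nabla b^2)\Big)&=O(N^{-1})\,,\label{e:one}\\
 d_0-4\,D_0&=O(N^{-1})\,,\label{e:two}\\
 \frac{\Delta(d_0\,v)}{v}+4\,\frac{\Box(D_0\,u)}{u}&=O(N^{-1})\,.\label{e:three}
\end{align}
\end{Thm}

Here, and in Sections \ref{s:heat} and \ref{s:bochner}, the constant in $O(\cdot)$ depends only on $n$, $\tau_1$, $\tau_2$ and a bound at the point $(x,t)$ for $|\nabla_x^i\partial_t^jf|$ with $i+j\leq3$. The estimates are thus uniform on compact sets, and uniform in $x$ when these derivatives are bounded.

The proof in \cite{CM} evaluates the two terms in \eqref{e:three} separately. A Bochner computation on $M\times\RR^N$, with estimates for its error terms, gives the first. Another Bochner computation gives the second. The two answers are then matched by expanding $\Hess_{b^2}$ block by block. We need neither the second computation nor the expansion. Instead, we use that
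\begin{align}
 \frac{\Delta(\phi\,v)}{v}=-\frac{\Box(\phi\,u)}{u}+\frac{4\,(\phi\,u)_t+2\,t\,(\phi\,u)_{tt}}{N\,u}
\end{align}
for \emph{every} function $\phi(x,t)$. Since $d_0$ is such a function and depends smoothly on $1/N$, taking $\phi=d_0$ gives \eqref{e:three} at once. Taking $\phi=1$ controls the error in the one Bochner formula that remains, which gives \eqref{e:one}.

The ingredients have earlier sources. The case $\phi=1$ is Perelman's observation that $v$ is almost harmonic, \cite[Section 6]{P}. On Perelman's space for the Ricci flow, Bustamante and Reiris did that computation for an arbitrary function, \cite[Proposition 4.2]{BR}, and expanded $|\nabla b|^2$ with control of two derivatives, \cite[Section 3]{BR}. Our observation is that the first of these should be applied to the second. The Bochner formula that we use is due to Colding, \cite[Section 2]{C}, for harmonic functions, and to \cite{CM} with the error terms. All of these are proved below in the form that we need.

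\subsection{The log Sobolev inequality}

The second theorem of \cite{CM} expresses $v$ as a gaussian integral and deduces the log Sobolev inequality.

\begin{Thm}\label{t:LS}
Suppose that $u$ is continuous on $\RR^n\times[0,\infty)$ and is a positive solution of the heat equation for $t>0$. If $\tau>0$, $R^2=2N\tau$, $|\bar y|=R$ and $\bar z=(0,\bar y)$, then
\begin{align}\label{e:rep}
 \lim_{N\to\infty}R^{m-2}\,v(\bar z)=(4\pi)^{-\frac n2}\int_{\RR^n}u(x,0)\,\e^{-\frac{|x|^2}{4\tau}}\,dx\,.
\end{align}
From this and Theorem \ref{t:main} it follows that every $\eta\in C_c^\infty(\RR^n)$ with $\int\eta^2=1$ satisfies
\begin{align}\label{e:LS}
 \int\eta^2\log\eta^2+n+\frac n2\,\log4\pi\leq4\int|\nabla\eta|^2\,.
\end{align}
\end{Thm}

Both conclusions are classical. Indeed $R^{m-2}\,v(\bar z)=\tau^{\frac n2}\,u(0,\tau)$ for every $N$, so \eqref{e:rep} is the heat kernel representation of $u$; cf. \cite{W}. Tao, \cite{T}, explains how that representation arises from the mean value property for a different, nonsingular, extension of $u$. The interest of the argument in \cite{CM} is that it uses $v$, the same function that gives the monotonicity. There $v$ is averaged over off-center balls, which are sliced into spherical caps whose volumes must be estimated sharply. We keep the idea of averaging $v$ around $\bar z$, but the mean value property does all of the integrals for us. This part is not needed for Theorem \ref{t:main}.

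\section{The Laplacian converges to the heat operator}\label{s:heat}

In this section we prove \eqref{e:two} and \eqref{e:three} with exact remainders. For $\phi=\phi(x,t)$, set
\begin{align}
 E\,\phi=4\,\phi_t+2\,t\,\phi_{tt}\,,\qquad L\,\phi=-\Box\,\phi+\frac{E\,\phi}{N}\,.
\end{align}

\begin{Thm}\label{t:exact}
There is a smooth function $Q$ on $[0,\frac13]\times\RR^4$, depending only on $n$, so that, with $Q$ evaluated at $(N^{-1},t,f,f_t,|\nabla_xf|^2)$,
\begin{align}
 d_0-4\,D_0&=\frac QN\,,\label{e:exact2}\\
 \frac{\Delta(d_0\,v)}{v}+4\,\frac{\Box(D_0\,u)}{u}&=\frac{E(d_0\,u)-\Box(Q\,u)}{N\,u}\,.\label{e:exact3}
\end{align}
In particular, \eqref{e:two} and \eqref{e:three} hold.
\end{Thm}

The proof rests on the following use of the product rule.

\begin{Lem}\label{l:conj}
Every smooth function $\phi(x,t)$ satisfies
\begin{align}\label{e:conj}
 \Delta\big(r^{2-N}\,\phi\big)=r^{2-N}\,L\,\phi\qquad\text{and}\qquad\frac{\Delta(\phi\,v)}{v}=\frac{L(\phi\,u)}{u}\,.
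\end{align}
\end{Lem}

\begin{proof}
We have $\nabla_y\phi=\phi_t\,\frac yN$ and $\Delta_y\phi=\phi_t+\frac{2t}{N}\,\phi_{tt}$. The function $r^{2-N}$ is harmonic, with gradient $(2-N)\,r^{-N}\,y$. Hence
\[
 r^{N-2}\,\Delta\big(r^{2-N}\,\phi\big)=\Delta_x\phi+\phi_t+\frac{2t}{N}\,\phi_{tt}+\frac{2\,(2-N)}{N}\,\phi_t=L\,\phi\,.
\]
The second identity follows because $v=(2N)^{-\frac n2}\,r^{2-N}\,u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}]
Put $\kappa=\frac1{m-2}$, so that $b=r\,\e^{\kappa f}$. Then
\begin{align}
 \nabla\log b&=\kappa\,\nabla_xf+(1+2\,\kappa\,t\,f_t)\,\frac{y}{r^2}\,,\label{e:gradb}\\
 |\nabla b|^2&=\e^{2\kappa f}\,\Big((1+2\,\kappa\,t\,f_t)^2+2\,t\,N\kappa^2\,|\nabla_xf|^2\Big)\,.\label{e:normb}
\end{align}
In terms of $\epsilon=N^{-1}$, we have $\kappa=\frac{\epsilon}{1+(n-2)\epsilon}$ and $N\kappa^2=\frac{\epsilon}{(1+(n-2)\epsilon)^2}$. Both are smooth on $[0,\frac13]$, with value $0$ and derivative $1$ at $\epsilon=0$. Thus \eqref{e:normb} is a smooth function of $(\epsilon,t,f,f_t,|\nabla_xf|^2)$, and Taylor's formula in $\epsilon$ gives
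\[
 |\nabla b|^2=1+2\,\epsilon\,D_0+\epsilon^2\,Q_1
\]
with $Q_1$ a smooth function of the same variables. Subtracting $1$ and multiplying by $2m=2\,(\epsilon^{-1}+n)$ gives \eqref{e:exact2}.

Now take $\phi=d_0$ in \eqref{e:conj}. Since $\Box(d_0\,u)=4\,\Box(D_0\,u)+N^{-1}\,\Box(Q\,u)$, we get \eqref{e:exact3}.

By the chain rule, $Q$, $d_0$ and their first two derivatives in $(x,t)$ are $O(1)$. So are the first two derivatives of $u=t^{-\frac n2}\,\e^{-f}$ after division by $u$. The right sides of \eqref{e:exact2} and \eqref{e:exact3} are therefore $O(N^{-1})$.
\end{proof}

\section{The elliptic equation}\label{s:bochner}

It remains to prove \eqref{e:one}. Write $w=b^2$ and $d=d_0+2m=\frac{m\,|\nabla w|^2}{2\,w}$, and set $\psi=\Delta w-d$. Since $v=w^{1-\frac m2}$, the chain rule gives
\begin{align}\label{e:psi}
 \frac{\Delta v}{v}=\frac{2-m}{2\,w}\,\psi\,.
\end{align}
The next lemma holds for any positive $v$; when $\psi=0$ it is Colding's identity.

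\begin{Lem}\label{l:bochner}
The left side of \eqref{e:one} is equal to
\begin{align}\label{e:error}
 d_0\,\frac{\Delta v}{v}+\frac{\Delta w}{w}\,\psi+2m\,\langle\nabla\log b,\nabla\psi\rangle\,.
\end{align}
\end{Lem}

\begin{proof}
Let $K=|B|^2+\Ric(\nabla w,\nabla w)$. Apply $\Delta$ to $w\,d=\frac m2\,|\nabla w|^2$. The Bochner formula and $m\,|\Hess_w|^2=m\,|B|^2+(\Delta w)^2$ give
\[
 w\,\Delta d+2\,\langle\nabla w,\nabla d\rangle+d\,\Delta w=m\,K+(\Delta w)^2+m\,\langle\nabla w,\nabla\Delta w\rangle\,.
\]
Since $\Delta w=d+\psi$, this says that
\[
 w\,\Delta d+(2-m)\,\langle\nabla w,\nabla d\rangle=m\,K+\psi\,\Delta w+m\,\langle\nabla w,\nabla\psi\rangle\,.
\]
By the product rule, the left side is $\frac wv\,\big(\Delta(d_0\,v)-d_0\,\Delta v\big)$. Now divide by $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Theorem \ref{t:exact} and Lemma \ref{l:bochner}, we only need to see that \eqref{e:error} is $O(N^{-1})$. Taking $\phi=1$ in \eqref{e:conj}, and then using \eqref{e:psi} with $w=2N\,t\,\e^{2\kappa f}$, gives
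\[
 \frac{\Delta v}{v}=\frac{E\,u}{N\,u}\,,\qquad\psi=-4\,\kappa\,t\,\e^{2\kappa f}\,\frac{E\,u}{u}\,.
\]
Thus $\frac{\Delta v}{v}$, $\psi$, $\psi_t$ and $\nabla_x\psi$ are all $O(N^{-1})$. This bounds the first two terms in \eqref{e:error}, because $d_0$ and $\frac{\Delta w}{w}=\frac{d_0+2m+\psi}{w}$ are $O(1)$. By \eqref{e:gradb}, the third term is
\[
 2\,m\,\kappa\,\langle\nabla_xf,\nabla_x\psi\rangle+\frac{2m}{N}\,(1+2\,\kappa\,t\,f_t)\,\psi_t=O(N^{-1})\,.\qedhere
\]
\end{proof}

The formula for $\Box(D_0\,u)$, due to Perelman and Ni, \cite[Lemma 1.2]{Ni}, was not used. On $\RR^n$ it reads $\Box(D_0\,u)=-2\,t\,|f_{ij}-\frac{\delta_{ij}}{2t}|^2\,u$. Together with Theorem \ref{t:main}, it gives $\frac m{b^2}\,|B|^2=8\,t\,|f_{ij}-\frac{\delta_{ij}}{2t}|^2+O(N^{-1})$. The expansion of $|B|^2$ in \cite{CM} is therefore now a consequence of the theorem.

\section{The gaussian as an average over one sphere}\label{s:sphere}

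We turn to Theorem \ref{t:LS}. From now on $M=\RR^n$ and $H(x,t)=(4\pi t)^{-\frac n2}\,\e^{-\frac{|x|^2}{4t}}$. The main step is the next proposition, which covers solutions with $u$, $u_t$ and $u_{tt}$ bounded. Fix $\tau>0$ and set $G(x)=\e^{\frac{|x|^2}{16\tau}}$.

\begin{Pro}\label{p:rep}
If $u$ is a smooth solution of the heat equation on $\RR^n\times[0,4\tau]$ with $|u|+|u_t|+|u_{tt}|\leq C\,G$, then
\begin{align}\label{e:kernel}
 u(0,\tau)=\int_{\RR^n}u(x,0)\,H(x,\tau)\,dx\,.
\end{align}
\end{Pro}

\subsection{Weighted averages}

For $0<s<R$, we have $0<t<4\tau$ on the closed ball of radius $s$ about $\bar z$. Given $\phi(x,t)$, define
\begin{align}
 A_s\,\phi=\frac1{\Vol(\partial B_s)}\int_{\partial B_s(\bar z)}\Big(\frac Rr\Big)^{N-2}\,\phi\,.
\end{align}
In particular, $\tau^{\frac n2}\,A_s\,u$ is the ordinary average of $R^{m-2}\,v$.

\begin{Lem}\label{l:avg}
Let $0<\rho<R$.
\begin{enumerate}
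\item If $\phi$ depends only on $x$, then $A_\rho\,\phi$ is the ordinary average of $\phi$ on $\partial B_\rho(\bar z)$. In particular, $A_\rho\,1=1$.
\item There is a function $k\geq0$ with $\int_0^\rho k=\frac{\rho^2}{2m}$ so that every smooth $\phi(x,t)$ satisfies
\[
 A_\rho\,\phi=\phi(0,\tau)+\int_0^\rho k(s)\,A_s(L\,\phi)\,ds\,.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
For fixed $x$, the variable $y$ is uniformly distributed on a sphere in $\RR^N$ with center $\bar y$ and radius less than $R$. The weight $(R/r)^{N-2}$ is harmonic inside this sphere and equals $1$ at $\bar y$, so its average is $1$. This gives (1).

For (2), Green's formula on $B_\rho(\bar z)\subset\RR^m$ says that the average of a smooth function $V$ on $\partial B_\rho(\bar z)$ is
\[
 V(\bar z)+\int_0^\rho\frac{k(s)}{\Vol(\partial B_s)}\int_{\partial B_s(\bar z)}\Delta V\;ds\,,\qquad k(s)=\frac{s\,\big(1-(s/\rho)^{m-2}\big)}{m-2}\,.
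\]
Take $V=(R/r)^{N-2}\,\phi$ and use Lemma \ref{l:conj}.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Proposition \ref{p:rep}]
Choose $\rho^2=2\,(N-2)\,\tau$. Below, $C$ is independent of $N$.

The uniform measure on $\partial B_\rho(\bar z)$ projects to a measure on $\RR^n$ with density proportional to
\[
 \Big(1-\frac{|x|^2}{2\,(N-2)\,\tau}\Big)_+^{\frac{N-2}{2}}\,.
\]
This is at most $\e^{-\frac{|x|^2}{4\tau}}$ and converges to it pointwise, which is Poincar\'e's limit. By Lemma \ref{l:avg}(1) and dominated convergence,
\begin{align}\label{e:poincare}
 A_\rho\big(u(\cdot,0)\big)\to\int u(x,0)\,H(x,\tau)\,dx\qquad\text{and}\qquad A_\rho(G^2)\leq C\,.
\end{align}
Since $G\geq1$ is nondecreasing along rays from $\bar z$, Lemma \ref{l:avg}(1) also gives $A_s\,G\leq A_\rho(G^2)\leq C$ for $s\leq\rho$.

We apply Lemma \ref{l:avg}(2) twice. For $\phi=u$, we have $|L\,u|=\frac{|E\,u|}{N}\leq\frac{C\,G}{N}$. As $\frac{\rho^2}{2m}\leq\tau$, it follows that
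\begin{align}\label{e:almost}
 |A_\rho\,u-u(0,\tau)|\leq\frac CN\,.
\end{align}
For $\phi=t$, we have $L\,t=\frac4N-1$, so
\[
 A_\rho\,t=\tau-\frac{(N-4)\,(N-2)}{N\,m}\,\tau\leq\frac{(n+6)\,\tau}{N}\,.
\]
In other words, the weighted measure concentrates at $t=0$. Using $|u(x,t)-u(x,0)|\leq C\,t\,G$, $t\leq4\tau$ and the Cauchy--Schwarz inequality, we get
\begin{align}\label{e:conc}
 \big|A_\rho\,u-A_\rho\big(u(\cdot,0)\big)\big|\leq C\,\big(4\,\tau\,A_\rho\,t\big)^{\frac12}\,\big(A_\rho(G^2)\big)^{\frac12}\leq\frac{C}{\sqrt N}\,.
\end{align}
Letting $N\to\infty$ in \eqref{e:poincare}, \eqref{e:almost} and \eqref{e:conc} gives \eqref{e:kernel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:LS}]
Since $R^{m-2}\,v(\bar z)=\tau^{\frac n2}\,u(0,\tau)$, equation \eqref{e:rep} is the same as \eqref{e:kernel}. We must only remove the growth assumption.

The Harnack inequality of Li and Yau, \cite[Section 2]{LY}, states for positive solutions on $\RR^n\times(0,\infty)$ that
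\[
 u(x,t)\leq u(0,T)\,\Big(\frac Tt\Big)^{\frac n2}\,\e^{\frac{|x|^2}{4(T-t)}}\qquad\text{for }0<t<T\,.
\]
Taking $T$ large, we get $u\leq C\,\e^{a|x|^2}$ on $\RR^n\times J$ for any $a>0$ and any compact $J\subset(0,\infty)$. The same holds for $|u_t|$ and $|u_{tt}|$: by the interior estimates, \cite[Section 2.3]{E}, they are bounded at $(x,t)$ by a constant $C(n,\sigma)$ times the supremum of $u$ on $B_\sigma(x)\times[t-\sigma^2,t]$, for any $0<\sigma<\sqrt t$. Thus Proposition \ref{p:rep} applies to $u(x,t+\delta)$, and
\begin{align}\label{e:shift}
 u(0,T)=\int u(x,\delta)\,H(x,T-\delta)\,dx\qquad\text{for all }0<\delta<T\,.
\end{align}
For $\delta\leq\frac\tau2$, we have $H(x,\tau-\delta)\leq3^{\frac n2}\,\e^{-\frac{|x|^2}{8\tau}}\,H(x,2\tau-\delta)$. Using \eqref{e:shift} with both $T=\tau$ and $T=2\tau$ gives, for every $\ell>0$,
\[
 0\leq u(0,\tau)-\int_{|x|\leq\ell}u(x,\delta)\,H(x,\tau-\delta)\,dx\leq3^{\frac n2}\,\e^{-\frac{\ell^2}{8\tau}}\,u(0,2\tau)\,.
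\]
Let $\delta\to0$ and then $\ell\to\infty$ to get \eqref{e:kernel}. The inequality \eqref{e:LS} is deduced in the appendix.
\end{proof}

\appendix
\section{From monotonicity to the log Sobolev inequality}

This is the usual heat flow argument, \cite{St}, arranged as in \cite{CM}, with Jensen's inequality in place of the central limit theorem.

\begin{proof}[Proof of \eqref{e:LS}]
Let $u$ be the bounded solution of the heat equation on $\RR^n\times[1,\infty)$ with $u(\cdot,1)=\eta^2$. It is positive for $t>1$, and \eqref{e:rep}, applied to its translates, says that $u(\cdot,t)=H(\cdot,t-1)*\eta^2$. In particular, $\int u=1$. Since $\eta$ has compact support, the following hold locally uniformly in $t>1$: the function $u$ has gaussian decay, $|\log u|\leq C\,(1+|x|^2)$, and each derivative of $u$ is at most $u$ times a polynomial in $|x|$. This justifies differentiating the integrals below and integrating by parts.

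Subtract \eqref{e:one} from \eqref{e:three} and let $N\to\infty$. Since $|B|^2\geq0$, we get $\Box(D_0\,u)\leq0$, so $\int D_0\,u$ is nonincreasing. Set
\[
 S=\int f\,u=-\int u\log u-\frac n2\,\log t\,,\qquad I=\int\frac{|\nabla_xu|^2}{u}\,.
\]
Then $S'=I-\frac n{2t}$ and $\int f_t\,u=-\frac n{2t}$, so
\[
 (t\,S)'=t\,I+S-\frac n2=\int D_0\,u+\frac n2\,.
\]
Hence $t\,S$ is concave, and $(t\,S)'\geq\limsup_{T\to\infty}S(T)$ at every $t>1$. By Jensen's inequality, $-\int u\log u$ is at least the entropy $\frac n2\,\log\big(4\pi\e\,(t-1)\big)$ of $H(\cdot,t-1)$. The $\limsup$ is therefore at least $\frac n2\,\log(4\pi\e)$, and
\begin{align}\label{e:W}
 t\,I+S\geq n+\frac n2\,\log4\pi\qquad\text{for all }t>1\,.
\end{align}

Finally, let $t\to1$. The Cauchy--Schwarz inequality gives $|\nabla_xu|^2\leq4\,u\,\big(H(\cdot,t-1)*|\nabla\eta|^2\big)$, so $I\leq4\int|\nabla\eta|^2$. Since $\eta^2\leq C\,\e^{-|x|}$, we also have $u\leq C'\,\e^{-|x|}$ for $t\in[1,2]$, so $S\to-\int\eta^2\log\eta^2$ by dominated convergence. Thus \eqref{e:W} gives \eqref{e:LS}.
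\end{proof}

With $d\gamma=H(x,1)\,dx$, the substitution $\eta=h\,H(\cdot,1)^{\frac12}$ and an integration by parts turn \eqref{e:LS} into the gaussian form of \cite{Gr}: if $\int h^2\,d\gamma=1$, then $\int h^2\log h^2\,d\gamma\leq4\int|\nabla h|^2\,d\gamma$.

\end{document}
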